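\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\cT}{\mathcal T}
\newcommand{\e}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\End}{\operatorname{End}}

\begin{document}
\title{Instantons and Hadamard's problem for systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A formally self-adjoint system with principal part $\Delta$ in a domain of
$\mathbb R^4$ is shown to have a fundamental solution free of logarithms
(the Euclidean form of {\it Huygens' principle}) if and only if it is the
covariant Laplacian of the direct sum of a self-dual and an anti-self-dual
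connection. The result is local and holds in every rank.
\end{abstract}

\section{Introduction}

In his Yale lectures Hadamard asked for a description of all second order
hyperbolic equations that satisfy Huygens' principle. For analytic
coefficients and an even number of variables he showed that the principle
holds exactly when the elementary solution has no logarithmic term
(\cite{had}). In this form the question makes sense for a metric of any
signature.

For one equation in flat four-dimensional space-time the answer goes back to
Mathisson (\cite{mat}, see also \cite{asg}):

{\it A real scalar operator whose principal part is the wave operator in four
variables satisfies Huygens' principle if and only if it is locally conjugate
to the wave operator by a nonvanishing function.}

This fails in six and more variables (\cite{stell,bv}). It also fails in four
variables for {\it systems}, and these are our subject.

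Let $E$ be a Hermitian vector bundle of rank $n$ over a connected open set
$\Omega\subset\mathbb R^4$. Every formally self-adjoint operator on $E$ with
smooth coefficients and principal part $\Delta$ has the form
\begin{equation}\label{op}
\cL=\nabla_\mu\nabla_\mu+V,
\end{equation}
where $\nabla$ is a unitary connection and $V$ is an endomorphism. Repeated
indices are summed throughout. We call $\cL$ {\it logarithm-free} if near each
$y\in\Omega$ there is a smooth family of linear maps $U(x):E_y\to E_x$ such that
\begin{equation}\label{lf}
U(y)=1,\qquad \cL\left(U/r^2\right)=0\quad\text{for }\ r=|x-y|\neq0 .
\end{equation}
For analytic coefficients this is Hadamard's criterion for the wave system
obtained from $\cL$ by the substitution $x_4=it$ (\cite{gun}).

Write the curvature $F_{\mu\nu}=[\nabla_\mu,\nabla_\nu]$ as the sum $F^++F^-$
of its self-dual and anti-self-dual parts. The propagators found in
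\cite{bccl,cftg} and Atiyah's twistor construction \cite{at} show that the
Laplacian of an instanton is logarithm-free. In the other direction, the method
of moments developed for systems by Schimming and G\"unther
(\cite{sch,gun}, see the survey \cite{bsw}) gives an infinite sequence of
necessary conditions. It begins with $V=0$, the Yang--Mills equation, and
\begin{equation}\label{anti0}
F^+_{\mu\nu}F^-_{\kappa\lambda}+F^-_{\kappa\lambda}F^+_{\mu\nu}=0 .
\end{equation}
To our knowledge, the gap between the sufficient condition and the necessary
ones has remained open. We close it by showing that instantons account for
{\it all} examples.

\begin{theo}\label{t1}
Let $\nabla$ be a unitary connection. The operator (\ref{op}) is
logarithm-free if and only if $V=0$ and $E$ is an orthogonal sum
\begin{equation}\label{split}
E=E^+\oplus E^-
\end{equation}
of parallel subbundles, such that $\nabla$ is self-dual on $E^+$ and
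anti-self-dual on $E^-$.
\end{theo}

Either summand may be zero. Sufficiency is the known half of the theorem, and
a short proof is included as Lemma \ref{suff}. Nothing is assumed about the
domain, the action, or the rank. If $\Omega=\mathbb R^4$ and the action is
finite, then the theorem and \cite{uh1,adhm} describe all logarithm-free
operators by pairs of ADHM data. In particular, the propagators in the
non-self-dual $SU(2)$ Yang--Mills fields of \cite{ssu} must contain logarithms.

The proof needs (\ref{lf}) only to a finite order. For $d\geq0$, say that
$\cL$ satisfies $(H_d)$ if near each $y\in\Omega$ there is a smooth $U$ with
$U(y)=1$ and $\cL(U/r^2)=O(r^{d+1})$.

\begin{theo}\label{t2}
Let $\nabla$ be a unitary connection on a bundle of rank $n$.

(i) If $(H_1)$ holds, then $V=0$, the connection is Yang--Mills, and for all
values of the indices
\begin{equation}\label{prod0}
F^+_{\mu\nu}F^-_{\kappa\lambda}=0 .
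\end{equation}

(ii) If $(H_n)$ holds, then $E$ has the splitting (\ref{split}).
\end{theo}

The main step is the passage from (\ref{anti0}) to (\ref{prod0}). For a
connection that is unitary on real Minkowski space there is nothing to do:
there $F^+$ and $-F^-$ are adjoint to each other, and the trace of
(\ref{anti0}) gives $F=0$. That reality condition excludes the instantons as
well. In Euclidean signature $F^+$ and $F^-$ are independent, and
(\ref{anti0}) has many solutions. Indeed, {\it any} two triples of Hermitian
matrices $\alpha_k,\beta_l$ give anticommuting triples
$\alpha_k\otimes1\otimes\tau_1$ and $1\otimes\beta_l\otimes\tau_2$, where
$\tau_1,\tau_2$ are Pauli matrices. So the values of the curvature allowed by
(\ref{anti0}) cannot be treated case by case.

A related splitting, of the adjoint bundle and with commutators in place of
products, was obtained by Bourguignon and Lawson \cite{bl} for small groups and
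by Stern \cite{stern} in general. It concerns connections of minimal energy and
rests on global variational inequalities, which are not available here. We do
use Stern's scheme of induction on the number of derivatives in the last part
of the proof.

In Section 2 we derive the moment equations and express
$\sum\|F^+_{\mu\nu}F^-_{\kappa\lambda}\|^2$ as the sum of a double divergence
and a quadratic form in $\nabla F$. In Section 3 we show that both vanish. The
relevant parts of $\nabla F^+$ and $\nabla F^-$ turn out to come from a single
matrix-valued vector, which lies in the domain of a natural linear operator
$S$. The two terms vanish because $S+2$ and $2S+1$ are invertible, and this
follows from the positivity of $S$.

Some hypothesis on the connection is necessary (see the remark after Lemma
\ref{suff}). We do not decide whether unitarity can be replaced by
irreducibility.

\section{The moment equations}

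Identify $\mathbb R^4$ with the quaternions, with imaginary units
$e_1,e_2,e_3$, and let $T=\mathbb C^4$ be its complexification. Let $\sigma_k$
be $i$ times the left multiplication by $e_k$, and let $\rho_l$ be $i$ times the
right multiplication by $-e_l$. These $4\times4$ matrices are Hermitian and
skew-symmetric, and
\begin{equation}\label{pauli}
\sigma_k\sigma_j=\delta_{kj}+i\e_{kjm}\sigma_m,\qquad
\rho_k\rho_j=\delta_{kj}+i\e_{kjm}\rho_m,\qquad
\sigma_k\rho_l=\rho_l\sigma_k .
\end{equation}
The $\sigma_k$ span the self-dual forms and the $\rho_l$ the anti-self-dual
ones. Thus
\begin{equation}\label{ab}
F^+_{\mu\nu}=(\sigma_k)_{\mu\nu}\,a_k,\qquad
F^-_{\mu\nu}=(\rho_l)_{\mu\nu}\,b_l,
\end{equation}
where $a_k,b_l$, $k,l=1,2,3$, are Hermitian endomorphisms of $E$.

Fix $y$, take it as the origin, and trivialize $E$ by parallel transport along
rays. In this {\it radial gauge} $\nabla_\mu=\partial_\mu+\omega_\mu$ with
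$x_\mu\omega_\mu=0$. Put $\cE=x_\mu\partial_\mu$ and $f_\mu=x_\nu F_{\nu\mu}$.
Then
\begin{equation}\label{rad}
(\cE+1)\,\omega_\mu=f_\mu,\qquad
\cL(U/r^2)=r^{-2}\cL U-4r^{-4}\cE U .
\end{equation}
The divergence of the first equation is
$(\cE+2)\partial_\mu\omega_\mu=x_\nu\nabla_\mu F_{\nu\mu}-[\omega_\mu,f_\mu]$.
Also $(\cE+2)(\omega_\mu\omega_\mu)=f_\mu\omega_\mu+\omega_\mu f_\mu$. Since
$\cL1=\partial_\mu\omega_\mu+\omega_\mu\omega_\mu+V$, we obtain
\begin{equation}\label{basic}
(\cE+2)(\cL1-V)=x_\nu\nabla_\mu F_{\nu\mu}+2f_\mu\omega_\mu .
\end{equation}

\begin{lem}\label{suff}
If $V=0$ and $\nabla$ is self-dual or anti-self-dual, then $\cL$ is
logarithm-free.
\end{lem}
{\it Proof.} Let $F=F^+$; the other case is the same. The Bianchi identity
gives $\nabla_\mu F_{\nu\mu}=0$. By (\ref{rad}),
$\omega_\mu=x_\nu(\sigma_k)_{\nu\mu}c_k$ with $c_k=\int_0^1t\,a_k(tx)\,dt$, so
$f_\mu\omega_\mu=-r^2a_kc_k$. Integrating (\ref{basic}) along rays, we get
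$\cL1=r^2g$ with $g$ smooth. The elliptic equation $\cL w=-g$ has a smooth
solution in a small ball, and $U=1+r^2w$ satisfies (\ref{lf}). $\square$

\medskip
\noindent{\it Remark.} Let $\nabla=d+\alpha N$, where $N\neq0$ is a constant
$2\times2$ matrix with $N^2=0$, and $d\alpha$ is a Maxwell field with both
chiral parts nonzero. For $V=0$ formula (\ref{basic}) gives $\cL1=0$. This
non-unitary operator is logarithm-free and has no splitting (\ref{split}).

\medskip
For a constant vector $v\in T$ put $\nabla_v=v_\mu\nabla_\mu$ and
$f^{(p)}_\mu=v_\nu\nabla_v^pF_{\nu\mu}$. The vector is called {\it null} if
$v_\mu v_\mu=0$. The next lemma is the method of moments (\cite{sch,gun}) in the
form that we need.

\begin{lem}\label{mom}
If $(H_d)$ holds, then $V=0$, $\nabla_\mu F_{\nu\mu}=0$, and for every null
vector $v$
\begin{equation}\label{ff}
f^{(p)}_\mu f^{(q)}_\mu=0,\qquad p+q\leq d .
\end{equation}
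\end{lem}
{\it Proof.} By (\ref{rad}), $r^2\cL U-4\cE U=O(r^{d+5})$. Hence the Taylor
terms of $U$ of degrees $1,\ldots,d+4$ are divisible by $r^2$, that is,
$U=1+r^2w+O(r^{d+5})$ with a polynomial $w$. Substituting this back gives
$\cL1+r^2\cL w=O(r^{d+3})$. So the Taylor terms of $\cL1$ of degree at most
$d+2$ vanish on null vectors, for every choice of the origin.

We read these terms from (\ref{basic}). Degree zero gives $V=0$ everywhere.
Degree one then gives the Yang--Mills equation, because null vectors span $T$.
In the radial gauge the Taylor terms of $f_\mu$ and $\omega_\mu$ of degree
$p+1$, evaluated at $v$, are $f^{(p)}_\mu/p!$ and $f_\mu^{(p)}/(p!\,(p+2))$.
Therefore
\begin{equation}\label{sum}
\sum_{p+q=h}\frac{f^{(p)}_\mu f^{(q)}_\mu}{p!\,q!\,(q+2)}=0,\qquad 0\leq h\leq d .
\end{equation}
For $h=0$ this is (\ref{ff}). If (\ref{ff}) holds on $\Omega$ for $p+q=h-1$,
then applying $\nabla_v$ gives
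$f^{(p)}_\mu f^{(q)}_\mu=(-1)^qf^{(h)}_\mu f^{(0)}_\mu$ for $p+q=h$. The sum
(\ref{sum}) is then $f^{(h)}_\mu f^{(0)}_\mu$ times
$\frac1{h!}\int_0^1t(1-t)^h\,dt\neq0$. This completes the induction. $\square$

\medskip
Let us rewrite (\ref{ff}) in spinors. Identify $T$ with
$\mathbb C^2\otimes\mathbb C^2$ so that $\sigma_k$ acts on the first factor,
$\rho_l$ acts on the second, and the bilinear scalar product is
$\e\otimes\e$, where $\e$ is a symplectic form. The null vectors are
$v=\lambda\otimes\pi$. Put
$$
\phi=\e(\lambda,\sigma_k\lambda)\,a_k,\qquad \psi=\e(\pi,\rho_l\pi)\,b_l .
$$
For null $v$ we have $v^{t}\sigma_k\sigma_jv=v^{t}\rho_l\rho_mv=0$ and
$v^t\sigma_k\rho_lv=\e(\lambda,\sigma_k\lambda)\,\e(\pi,\rho_l\pi)$. Hence
(\ref{ff}) becomes
\begin{equation}\label{spin}
\nabla_v^p\phi\;\nabla_v^q\psi+\nabla_v^p\psi\;\nabla_v^q\phi=0,\qquad p+q\leq d .
\end{equation}

The space $T\otimes\End E$ consists of quadruples $u=(u_\mu)$ of endomorphisms.
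We give it the Hermitian product $\langle w,u\rangle=\tr w_\mu^*u_\mu$. The
matrices $\sigma_k,\rho_l$ act on the index $\mu$. Set
$P^+_{kj}=\delta_{kj}-\frac13\sigma_k\sigma_j$ and define operators on this
space by
\begin{equation}\label{ops}
\begin{gathered}
L_+u=\sigma_ka_ku,\qquad R_+u=\sigma_kua_k,\qquad D_+=L_+-R_+,\\
A^+_ku=P^+_{kj}\,a_ju,\qquad B^+_ku=P^+_{kj}\,ua_j .
\end{gathered}
\end{equation}
The operators $L_+,R_+,D_+$ are self-adjoint. Define
$P^-_{lm},L_-,R_-,D_-,A^-_l,B^-_l$ in the same way from $\rho_l$ and $b_l$.
Finally, put
$$
X_k=(\nabla_\mu a_k),\quad Y_l=(\nabla_\mu b_l),\quad
N_k=i\e_{kjm}a_ja_m,\quad M_l=i\e_{ljm}b_jb_m .
$$
Each formula below has a {\it mirror}, obtained by exchanging
$(\sigma,a,X,N,+)$ with $(\rho,b,Y,M,-)$.

\begin{cor}\label{first}
If $(H_1)$ holds, then
\begin{gather}
a_kb_l+b_la_k=0,\qquad \sigma_kX_k=0,\qquad \rho_lY_l=0,\label{e1}\\
(L_-+R_-)X_k=0,\qquad (L_++R_+)Y_l=0,\label{e2}\\
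A^+_kY_l+A^-_lX_k=0,\qquad B^+_kY_l+B^-_lX_k=0.\label{e3}
\end{gather}
\end{cor}
{\it Proof.} The first equation is (\ref{spin}) with $p=q=0$. The next two say
that $\nabla_\nu F^\pm_{\mu\nu}=0$, which follows from the Yang--Mills and
Bianchi equations. Differentiating the first equation gives
$X_kb_l+b_lX_k+a_kY_l+Y_la_k=0$. Contraction with $\rho_l$ or with $\sigma_k$
yields (\ref{e2}).

For a triple $\xi_k\in\mathbb C^2$ consider the binary cubic
$\e(\lambda,\sigma_k\lambda)\,\e(\lambda,\xi_k)$. By the Clebsch--Gordan
decomposition $\mathbb C^3\otimes\mathbb C^2=\mathbb C^4\oplus\mathbb C^2$, it
vanishes identically if and only if $\xi_k=\sigma_k\eta$ for some $\eta$, that
is, if and only if $P^+_{kj}\xi_j=0$. Applying this in both spinor factors, we
see that (\ref{spin}) with $(p,q)=(0,1)$ means
$P^+_{kj}P^-_{lm}(a_jY_m+b_mX_j)=0$. By (\ref{e1}), $P^+_{kj}X_j=X_k$ and
$P^-_{lm}Y_m=Y_l$. This gives the first equation (\ref{e3}). The second comes in
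the same way from $(p,q)=(1,0)$. $\square$

\medskip
Two further identities follow from (\ref{e1}) by differentiation. They involve
\begin{equation}\label{CT}
C_{kl}=a_kM_l+b_lN_k,\qquad
\cT=\langle Y_l,L_+Y_l\rangle+\langle X_k,L_-X_k\rangle .
\end{equation}
We write $\dv u=\nabla_\mu u_\mu$ and $u\circ w=u_\mu w_\mu^*\in\End E$.

\begin{lem}\label{second}
Equations (\ref{e1}) imply
\begin{gather}
X_k\circ Y_l+Y_l\circ X_k=4\,C_{kl},\label{s1}\\
8\sum_{k,l}\|a_kb_l\|^2=\cT-\tfrac12\dv\left(\sigma_k\rho_l\nabla\tr C_{kl}\right).\label{s2}
\end{gather}
\end{lem}
{\it Proof.} For any section $w$ of $\End E$,
\begin{equation}\label{ricci}
\dv(\sigma_k\nabla w)=\tfrac12(\sigma_k)_{\mu\nu}[F_{\mu\nu},w]=-2[a_k,w].
\end{equation}
The divergence of $0=\sigma_k\sigma_jX_j=X_k+i\e_{kjm}\sigma_mX_j$ therefore
gives $\nabla_\mu\nabla_\mu a_k=-4N_k$. Likewise
$\nabla_\mu\nabla_\mu b_l=-4M_l$. Now apply $\nabla_\mu\nabla_\mu$ to
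$a_kb_l+b_la_k=0$. Since $N_k$ commutes with $b_l$, and $M_l$ with $a_k$, the
result is (\ref{s1}).

Consider the vector field $J=\sigma_k\tr(a_kb_lY_l)$, where the trace is taken
over $E$. In $\dv J$ the derivative of $a_k$ contributes nothing, because
$\sigma_k$ is skew-symmetric and $\sigma_kX_k=0$. The derivative of $b_l$
contributes $-\langle Y_l,L_+Y_l\rangle$. By (\ref{ricci}) the derivative of
$Y_l$ contributes $-2\tr(a_kb_l[a_k,b_l])=4\tr(a_kb_lb_la_k)$. Thus
\begin{equation}\label{divJ}
\dv J=4\sum_{k,l}\|a_kb_l\|^2-\langle Y_l,L_+Y_l\rangle .
\end{equation}
On the other hand, $\tr(a_kY_jb_m)=-\tr(a_kb_mY_j)$. Using (\ref{pauli}) and
(\ref{e1}), we find
$$
\sigma_k\rho_l\nabla\tr(a_kM_l)=2i\e_{ljm}\,\sigma_k\rho_l\tr(a_kb_jY_m)
=2\sigma_k(\rho_j\rho_m-\delta_{jm})\tr(a_kb_jY_m)=-2J .
$$
Substitute this into (\ref{divJ}) and add the mirror identity to get
(\ref{s2}). $\square$

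\section{The parallel splitting}

From now on we assume $(H_1)$. We first show that the right hand side of
(\ref{s2}) is zero. Lemmas \ref{pos}--\ref{Tzero} are statements of linear
algebra at one arbitrary point of $\Omega$, so no smoothness is required of the
objects constructed in them.

We have $A_k^+u=a_ku-\frac13\sigma_kL_+u$ and
$B_k^+u=ua_k-\frac13\sigma_kR_+u$. Relations (\ref{pauli}) give
$L_+^2=a_ka_k+\sigma_kN_k$ and $(L_+R_++R_+L_+)u=2a_kua_k$. Consequently
\begin{equation}\label{AB}
(A^+_k)^*A^+_k=\tfrac23L_+^2-\sigma_kN_k,\qquad
(A^+_k)^*B^+_k=\tfrac16L_+R_++\tfrac12R_+L_+ .
\end{equation}
These formulas, and the next lemma, hold for any Hermitian triple $a_k$.

\begin{lem}\label{pos}
If $D_+u=D_+w=0$, then
\begin{equation}\label{bform}
\langle A^+_kw,B^+_ku\rangle=\tfrac23\langle L_+w,L_+u\rangle .
\end{equation}
If $D_+u=0$ and $A_k^+u=0$ for all $k$, then $a_ku=0$ for all $k$.
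\end{lem}
{\it Proof.} Formula (\ref{bform}) follows from (\ref{AB}), since $R_+u=L_+u$
and $R_+w=L_+w$. In the second statement it gives $L_+u=0$, and so
$a_ku=A_k^+u=0$. $\square$

\medskip
Let $\Pi_+$ be the orthogonal projector of $E$ with kernel
$\bigcap_k\ker a_k$, and let $\Pi_-$ be its mirror. Both kernels are invariant
under all $a_k$ and $b_l$, so the projectors commute with these matrices. They
also commute with each other, as $\Pi_-$ is a function of $b_lb_l$. Put
$\Pi=\Pi_+\Pi_-$. Left multiplication by any of the three projectors commutes
with the operators (\ref{ops}) and their mirrors.

\begin{lem}\label{pot}
We have $\Pi_-X_k=\Pi X_k$ and $\Pi_+Y_l=\Pi Y_l$. Moreover, there are vectors
$u_s\in T\otimes\End E$, indexed by finitely many real numbers $s\geq0$, such
that
\begin{equation}\label{eig}
D_\pm u_s=0,\qquad B^\pm_ku_s=s\,A^\pm_ku_s,
\end{equation}
and their sum $u=\sum_su_s$ satisfies
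\begin{equation}\label{XY}
\Pi X_k=A^+_ku,\qquad \Pi Y_l=A^-_lu .
\end{equation}
\end{lem}
{\it Proof.} We begin by making the two triples commute, using the
Jordan--Wigner device. Replace $E$ by $E\otimes\mathbb C^2$, and replace
$a_k,X_k,b_l,Y_l$ by
$$
a_k\otimes\tau_1,\qquad X_k\otimes\tau_1,\qquad
b_l\otimes\tau_2,\qquad Y_l\otimes\tau_2 .
$$
Until the last paragraph of the proof, all symbols refer to these new data. Now
every operator with the sign $+$, and its adjoint, commutes with every operator
with the sign $-$. Equations (\ref{e2}) and (\ref{e3}) turn into
\begin{equation}\label{comm}
D_-X_k=D_+Y_l=0,\qquad A^+_kY_l=A^-_lX_k,\qquad B^+_kY_l=B^-_lX_k .
\end{equation}
Since $(1-\Pi_+)A_k^+=0$, the vector $(1-\Pi_+)X_k$ is annihilated by $D_-$ and
by all $A^-_l$. By the mirror of Lemma \ref{pos} it is annihilated by $\Pi_-$.
This and its mirror prove the first assertion.

Let $\cH$ be the space of vectors $w$ with $\Pi w=w$. By Lemma \ref{pos}, an
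element of $\cH$ annihilated by $D_+$ and all $A_k^+$ is zero, and the same is
true for the sign $-$. We claim:

\smallskip
$(*)$ {\it If $\xi_k,\eta_l\in\cH$ satisfy $D_-\xi_k=D_+\eta_l=0$ and
$A_k^+\eta_l=A_l^-\xi_k$, then there is a unique $w\in\cH$ with $D_\pm w=0$,
$A_k^+w=\xi_k$ and $A_l^-w=\eta_l$.}

\smallskip
Uniqueness has just been noted. The operator $G=(A_k^+)^*A_k^++D_+^2$ is
invertible on $\cH$. Put $w=G^{-1}(A_k^+)^*\xi_k$. Then $D_-w=0$ and
$$
A_l^-w=G^{-1}(A_k^+)^*A_k^+\eta_l=G^{-1}G\,\eta_l=\eta_l .
$$
It follows that $A_k^+w-\xi_k$ and $D_+w$ are annihilated by $D_-$ and all
$A_l^-$. Hence they vanish, and $(*)$ holds.

Consider the subspace
$$
\cW=\{w\in\cH:\ D_\pm w=0,\ \ B_k^+A_l^-w=B_l^-A_k^+w\ \text{ for all }k,l\}.
$$
By (\ref{comm}), the claim applies to $\xi_k=\Pi X_k$, $\eta_l=\Pi Y_l$ and
produces a vector $u\in\cW$ satisfying (\ref{XY}). For any $w\in\cW$ it also
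applies to $\xi_k=B_k^+w$, $\eta_l=B_l^-w$. Denote the resulting vector by $Sw$,
so that
$$
A_k^\pm Sw=B_k^\pm w .
$$
Since $B_k^+$ and $B_l^-$ commute, $Sw\in\cW$. The Hermitian form
$(w',w)=\langle A_k^+w',A_k^+w\rangle$ is positive definite on $\cW$, and by
(\ref{bform})
$$
(w',Sw)=\tfrac23\langle L_+w',L_+w\rangle .
$$
So $S$ is self-adjoint and nonnegative for this form. The components $u_s$ of
$u$ in the eigenspaces of $S$ satisfy (\ref{eig}).

It remains to remove the factor $\mathbb C^2$. Conjugation by $1\otimes\tau_2$
changes the sign of $X_k$ and of the operators $A_k^+,B_k^+,D_+$, and fixes
$Y_l,A_l^-,B_l^-,D_-$. Hence it preserves $\cW$. By the uniqueness in $(*)$, it
fixes $u$ and commutes with $S$. The same holds for $1\otimes\tau_1$. Therefore
each $u_s$ commutes with both matrices, and is the tensor product of a vector of
the original space with the identity of $\mathbb C^2$. These vectors satisfy
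(\ref{eig}) and (\ref{XY}) for the original data. $\square$

\medskip
We return to the original, anticommuting, triples.

\begin{lem}\label{commut}
There are endomorphisms $Z_l,Z'_k$ of $E$ such that
\begin{equation}\label{CZ}
C_{kl}=[Z_l,a_k]+[Z'_k,b_l].
\end{equation}
In particular, $\tr C_{kl}=0$.
\end{lem}
{\it Proof.} Put $K_k^\pm=2A_k^\pm+B_k^\pm$. Let $w,z\in\ker D_+$. Then
$K_k^+w=2a_kw+wa_k-\sigma_kR_+w$, and similarly for $z$. In the product
$w\circ z$, a matrix $\sigma_k$ or a right factor $a_k$ may be moved from one
argument to the other. Therefore
$$
(\sigma_kR_+w)\circ z+w\circ(\sigma_kR_+z)
=\big((\sigma_k\sigma_j+\sigma_j\sigma_k)\,wa_j\big)\circ z
=(wa_k)\circ z+w\circ(za_k),
$$
and hence
\begin{equation}\label{K}
(K_k^+w)\circ z+w\circ(K_k^+z)=2a_k(w\circ z)+2(w\circ z)a_k .
\end{equation}

With $u_s$ and $u$ as in Lemma \ref{pot}, set
$$
z=\sum_s\frac{u_s}{2+s},\qquad u'=\sum_s(2+s)\,u_s .
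$$
By (\ref{eig}) and (\ref{XY}), $K_k^+z=\Pi X_k$, $K_l^-z=\Pi Y_l$ and
$K_k^\pm u=A_k^\pm u'$. The matrices $P^-_{lm}$ commute with $D_+$ and $K_k^+$,
so we may take $w=P^-_{lm}u$ in (\ref{K}). Multiply that equation on the left by
$b_m$ and sum over $m$. As $b_m$ anticommutes with $a_k$, we get
$$
(A_l^-A_k^+u')\circ z+(\Pi Y_l)\circ(\Pi X_k)=2\,[(\Pi Y_l)\circ z,\ a_k].
$$
Add the mirror identity. The first terms cancel, because
$A_l^-A_k^+=-A_k^+A_l^-$. By (\ref{s1}) the second terms add up to
$4\Pi C_{kl}\Pi=4C_{kl}$. This is (\ref{CZ}) with
$Z_l=\frac12(\Pi Y_l)\circ z$ and $Z_k'=\frac12(\Pi X_k)\circ z$. $\square$

\begin{lem}\label{Tzero}
The quantity $\cT$ defined in (\ref{CT}) is zero.
\end{lem}
{\it Proof.} On $\ker D_+\cap\ker D_-$ consider the forms
\begin{align*}
\beta(w,z)&=\langle A_l^-w,L_+A_l^-z\rangle+\langle A_k^+w,L_-A_k^+z\rangle,\\
\gamma(w,z)&=\langle w,(L_+L_-^2+L_-L_+^2)\,z\rangle .
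\end{align*}
Since $L_\pm=\Pi_\pm L_\pm\Pi_\pm$, Lemma \ref{pot} gives $\cT=\beta(u,u)$. We
compute $\beta$ in two ways.

The operator $L_+$ anticommutes with $L_-$ and $(A_l^-)^*$, and commutes with
$R_-$. The first formula (\ref{AB}) and its mirror therefore give
$$
\beta(w,z)=-\tfrac23\,\gamma(w,z)+\langle w,\sigma_k\rho_lC_{kl}\,z\rangle .
$$
Here endomorphisms of $E$ act by left multiplication. The operator $\rho_lZ_l$
commutes with $R_+$, and $\sigma_kZ'_k$ commutes with $R_-$. So (\ref{CZ})
implies
$$
\sigma_k\rho_lC_{kl}=[\rho_lZ_l,D_+]+[\sigma_kZ'_k,D_-].
$$
The operators $D_\pm$ are self-adjoint and annihilate $w$ and $z$. Hence
$\beta=-\frac23\gamma$.

Next, by the mirror of the second formula (\ref{AB}),
$$
\langle A_l^-w,L_+B_l^-z\rangle
=-\tfrac16\langle w,L_+L_-R_-z\rangle-\tfrac12\langle R_-w,L_+L_-z\rangle
=\tfrac13\langle w,L_+L_-^2z\rangle ,
$$
where we used $R_-z=L_-z$ and $R_-w=L_-w$. Take $z=u_s$, add the mirror
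identity, and use (\ref{eig}). The result is
$$
s\,\beta(w,u_s)=\tfrac13\,\gamma(w,u_s)=-\tfrac12\,\beta(w,u_s).
$$
As $s\geq0$, this forces $\beta(w,u_s)=0$ for every $s$. Thus $\beta(u,u)=0$.
$\square$

\medskip
Lemmas \ref{commut} and \ref{Tzero} hold at every point, so the smooth functions
$\tr C_{kl}$ and $\cT$ vanish identically. Then (\ref{s2}) gives
\begin{equation}\label{ab0}
a_kb_l=0 .
\end{equation}
Together with Lemma \ref{mom}, this proves part (i) of Theorem \ref{t2}.

To obtain parallel subbundles we extend (\ref{ab0}) to derivatives, following
the scheme used for commutators in \cite{stern}. Below, $\nabla^pa$ stands for
any component of the $p$-th covariant derivative of any $a_k$, and similarly for
$b$.

\begin{lem}\label{der}
If $(H_d)$ holds with $d\geq1$, then $\nabla^pa\,\nabla^qb=0$ for $p+q\leq d$.
\end{lem}
{\it Proof.} We use induction on $h=p+q$, starting from (\ref{ab0}). Suppose
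that all such products of total order less than $h$ vanish. Taking adjoints, so
do the products in the opposite order. Differentiation shows that in a product
of order $h$ the outermost derivative can be moved from one factor to the other
at the cost of a sign. It is therefore enough to treat $a\,\nabla^hb$.

Interchanging two adjacent derivatives changes $\nabla^hb$ by a linear
combination of commutators $[\nabla^pa,\nabla^qb]$ and $[\nabla^pb,\nabla^qb]$
with $p+q=h-2$. By the induction hypothesis, left multiplication by $a$
annihilates these. Thus the order of the derivatives in $a\,\nabla^hb$ is
immaterial, and likewise in $(\nabla^ha)\,b$. In spinor indices we get a tensor
$$
\phi_{AB}\,\nabla_{C_1C_1'}\cdots\nabla_{C_hC_h'}\psi_{A'B'}
=(-1)^h\big(\nabla_{C_1C_1'}\cdots\nabla_{C_hC_h'}\phi_{AB}\big)\,\psi_{A'B'}
$$
that is symmetric in the pairs $C_jC_j'$. Here $\phi_{AB}$ and $\psi_{A'B'}$ are
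the coefficients of the quadratic forms $\phi$ and $\psi$.

The equation $\rho_lY_l=0$ says that $\nabla_{CC'}\psi_{A'B'}$ is symmetric in
its three primed indices. So the left hand side is symmetric in all primed
indices. By the mirror argument the right hand side is symmetric in all unprimed
indices. Consequently the tensor is determined by the polynomial
$\phi\,\nabla_v^h\psi$ in $\lambda$ and $\pi$. By (\ref{spin}),
$$
\phi\,\nabla_v^h\psi+\psi\,\nabla_v^h\phi=0 .
$$
We have $\Pi_+\phi=\phi$, while $\Pi_+\psi=0$ by (\ref{ab0}). Multiplying on the
left by $\Pi_+$, we find $\phi\,\nabla_v^h\psi=0$. $\square$

\medskip
Now assume $(H_n)$. Let $W_q(x)\subset E_x$ be the sum of the images of all
$\nabla^pb\,(x)$ with $p\leq q$. Choose a nonempty open set $\Omega'$ on which
the dimensions of $W_0\subset\cdots\subset W_n$ are constant. If $W_0=0$ on
$\Omega'$, then $W_1=0$ there. Otherwise these $n+1$ dimensions lie between $1$
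and $n$. In both cases $W_q=W_{q+1}$ for some $q<n$, so $W_q$ is a parallel
subbundle over $\Omega'$. It contains the images of the derivatives of $b$ of
all orders, and by Lemma \ref{der} it is annihilated by the $a_k$. Hence
\begin{equation}\label{all}
a\,\nabla^pb=0\qquad\text{for all }p\geq0
\end{equation}
on $\Omega'$.

A smooth unitary Yang--Mills connection on an open subset of $\mathbb R^4$ is
real analytic in a suitable gauge near each point. This follows from the
existence of a local Coulomb gauge (\cite{uh2}), in which the equation is an
analytic elliptic system (\cite{morrey}). Since $\Omega$ is connected,
(\ref{all}) holds on all of $\Omega$.

Put $E^-_x=\bigcup_qW_q(x)$. In the radial gauge on a small ball centered at $y$,
each $\nabla^pb$ is analytic, and its Taylor coefficients are linear
combinations of higher covariant derivatives of $b$ at $y$. Hence
$E_x^-\subset E_y^-$ in this gauge. The dimension of $E_x^-$ is lower
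semicontinuous, so $E_x^-=E_y^-$ for $x$ near $y$. As $y$ is arbitrary, $E^-$ is
a smooth parallel subbundle. Its orthogonal complement $E^+$ is parallel too.

By (\ref{all}) the $a_k$ vanish on $E^-$. The $b_l$ are Hermitian and have images
in $E^-$, so they vanish on $E^+$. Thus $\nabla$ is self-dual on $E^+$ and
anti-self-dual on $E^-$, which is part (ii) of Theorem \ref{t2}. A
logarithm-free operator satisfies $(H_d)$ for every $d$, so this and Lemma
\ref{suff} complete the proof of Theorem \ref{t1}.

\end{document}
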